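\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Hy{{\mathbf H}}
\def\cD{{\mathcal D}}
\def\cU{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The number of double points of a link map in the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kirk's invariant counts the double points of a link map $S^2\cup S^2\to S^4$ algebraically, and Schneiderman and Teichner showed that it determines the link homotopy class. We ask how many double points are needed geometrically. We prove new lower bounds, indexed by the primes. For locally flat immersions, these bounds and Kirk's are together asymptotically sharp for every link map. In particular, the Whitney trick for link maps fails by arbitrarily large amounts, and Li's invariant $\omega$ is the parity of an integer that obstructs it.
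\end{abstract}

\section{Introduction}

By a link map we mean a continuous map
\[
f=f_1\cup f_2:S^2\cup S^2\to S^4
\]
whose two components have disjoint images. Deformations through such maps are called link homotopies. The link homotopy classes form an abelian group $LM^4_{2,2}$ under connected sum, in which $-f$ is the mirror image of $f$. Fenn and Rolfsen \cite{FR} found the first nonzero element. Bartels and Teichner \cite{BT} proved that embedded links represent zero, so every nonzero class must have double points.

Call a link map \emph{generic} if its components are locally flat immersions whose only singularities are transverse double points. A double point $p$ has a sign $\eps(p)$. It also has a \emph{weight} $n(p)\geq0$, the absolute value of the linking number of the other component with a loop that changes branches at $p$. Kirk's invariant \cite{Ki} is the pair of polynomials $\sigma_i(f)=\sum_p\eps(p)(s^{n(p)}-1)$, summed over the double points of $f_i$. We write
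\[
\sigma_1(f)=\sum_{n\geq1}a_n(s^n-1),\qquad \sigma_2(f)=\sum_{n\geq1}b_n(s^n-1).
\]
Kirk showed that the pairs which occur are those with
\begin{equation}\label{eq:kirk}
\sum_n n^2(a_n+b_n)=0 .
\end{equation}

Much of the subject has concerned whether double points that cancel in $\sigma$ can be removed by a link homotopy. Li \cite{Li} defined a secondary obstruction $\omega$, with values in $\Z_2$, to removing all the double points of one component. Lightfoot \cite{Lf} showed that $\omega$ is determined by $\sigma$. Schneiderman and Teichner \cite{ST} then proved that $\sigma$ is injective on $LM^4_{2,2}$, so that all the double points can be removed when $\sigma(f)=0$. Generalizations of $\sigma$ to more components are studied in \cite{AMY,St}.

The classification leaves the question open when $\sigma(f)\ne0$. Let $d(f)$ be the least number of double points of a generic link map that is link homotopic to $f$. Let $N^+(f)$ be the sum of the positive coefficients among the $a_n$ and $b_n$, let $N^-(f)=N^+(-f)$, and put $\|f\|=N^+(f)+N^-(f)$. Then $d(f)\geq\|f\|$, and a Whitney trick for link maps would give equality. The purpose of this paper is to find the correct asymptotic value of $d(f)$.

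For integers $k\geq1$ and $n$, put $\langle n\rangle_k=j(k-j)$, where $0\leq j<k$ is the residue of $n$ modulo $k$.

\begin{theorem}\label{thm:lower}
Let $g$ be a generic link map, let $\ell$ be a prime, and let $a$ be an integer prime to $\ell$. The number of negative double points of $g$ is at least
\[
\frac1{\ell(\ell-1)}\Bigl(\ell\cdot\#\{p:\eps(p)=+1,\ \ell\nmid n(p)\}-\sum_p\eps(p)\langle a\,n(p)\rangle_\ell\Bigr),
\]
where $p$ runs over the double points of both components. The same holds with all signs of double points reversed.
\end{theorem}

Let $N_\ell^+(f)$ be the sum of the positive coefficients $a_n$, $b_n$ with $\ell\nmid n$. Define
\begin{equation}\label{eq:nu}
\nu^-(f)=\max\Bigl\{N^-(f),\ \max_{\ell,a}\ \frac{\ell N_\ell^+(f)-\sum_n(a_n+b_n)\langle an\rangle_\ell}{\ell(\ell-1)}\Bigr\},
\end{equation}
and put $\nu^+(f)=\nu^-(-f)$ and $\nu(f)=\nu^+(f)+\nu^-(f)$. Only finitely many primes have to be examined (Section \ref{sec:arith}). By Theorem \ref{thm:lower}, every generic representative of $f$, smooth or not, has at least $\nu^\pm(f)$ double points of sign $\pm$. Hence $d(f)\geq\nu(f)$. Our main result is that asymptotically there is no other obstruction.

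\begin{theorem}\label{thm:main}
For every link map $f$,
\[
\lim_{k\to\infty}\frac{d(kf)}{k}=\nu(f).
\]
More generally, $d(f)=\nu(f)+o(\|f\|)$ as $f$ ranges over the link maps whose Kirk polynomials have degree at most a fixed bound.
\end{theorem}

The formula measures the failure of the Whitney trick.

\begin{corollary}\label{cor:ratio}
We have $\|f\|\leq\nu(f)\leq\frac32\|f\|$, and the constant $\frac32$ is optimal. If $m\geq2$ and $\sigma(f)=(m^2(s-1),\,1-s^m)$, then $\|f\|=m^2+1$ and $\nu(f)=m^2+\lceil m^2/2\rceil$. In particular, $d(f)-\|f\|$ is unbounded.
\end{corollary}

The prime $2$ gives Li's invariant a new meaning.

\begin{corollary}\label{cor:li}
The number $\Omega(f)=\frac14\sum_{n\ \mathrm{odd}}(a_n+b_n)$ is an integer, and every generic representative of $f$ has at least $2|\Omega(f)|$ double points of even weight. If $\sigma_2(f)=0$, then Li's invariant of the second component is $\Omega(f)$ modulo $2$.
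\end{corollary}

The upper bound in Theorem \ref{thm:main} uses Freedman's disk embedding theorem and produces locally flat immersions. We do not know whether it holds for smooth immersions, or whether $d(f)-\nu(f)$ is bounded.

Several ideas come from earlier work. Theorem \ref{thm:lower} applies the branched cover method of Rokhlin \cite{Ro} and Hsiang and Szczarba \cite{HS} to covers whose group is a finite Heisenberg group. For Theorem \ref{thm:main} we first work in a connected sum of copies of $S^2\times S^2$ and then split off hyperbolic planes, as Lee and Wilczy\'nski \cite{LW} and Hambleton and Kreck \cite{HK} did for finite fundamental groups. The passage to multiples is modeled on Livingston's stable four-genus \cite{Liv}. Our fundamental group is the integral Heisenberg group, and we find the hyperbolic planes by a Hahn--Banach argument. The states in that argument are Hermitian analogues of dimension functions and Sylvester rank functions; see \cite{HL}.

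Section \ref{sec:prelims} sets up the algebra and constructs some basic link maps. Theorem \ref{thm:lower} and the corollaries are proved in Section \ref{sec:lower}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, which opens with an outline. The proof of one algebraic proposition is deferred to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelims}

All manifolds are oriented, and 4-manifolds are topological unless we say otherwise. We use the regular neighborhoods and transversality of \cite{FQ}. Kirk's formula applies to all generic link maps, because it is the reduced Wall self-intersection number of one component in the complement of the other, and this is a homotopy invariant \cite{PRT}. We use the following form of \cite[Theorem 1.3]{ST}: the map $\sigma$ is an isomorphism from $LM^4_{2,2}$ to the group of pairs satisfying \eqref{eq:kirk}.

\subsection{Hermitian matrices and states}\label{sec:states}

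Consider the integral group ring of a torsion-free group, with its usual involution. A Hermitian matrix over this ring is \emph{even} if it has the form $\psi+\psi^*$. Equivalently, its diagonal entries have even augmentation. Write $P\leq Q$ if $P=X^*QX$ for some rectangular matrix $X$. For any matrix $B$ put
\[
h(B)=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}.
\]
Let $\Hy=h(1)$ be the hyperbolic plane, and let $\Hy^w$ be the block sum of $w$ copies of it. Then
\begin{equation}\label{eq:order}
h(UBV)\leq h(B),\qquad \psi+\psi^*\leq\Hy^n\ \text{ if $\psi$ has size $n$.}
\end{equation}

A \emph{state} is a real function $\varphi$ on even Hermitian matrices that is additive under block sum, is monotone for $\leq$, and has $\varphi(\Hy)=1$. States are nonnegative, and they take equal values on congruent matrices. The integral forms $\langle1,1,-1\rangle$ and $\langle1\rangle\oplus\Hy$ are isometric. Tensoring with $Q$ gives
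\begin{equation}\label{eq:pm}
\varphi(Q)+\varphi(-Q)=\varphi(h(Q)),
\end{equation}
and this holds for every additive monotone function.

\begin{lemma}\label{lem:duality}
Suppose that $Q$ is even and that $\varphi(Q)>\rho$ for every state $\varphi$. Then there are integers $k\geq1$, $m\geq0$ and $w\geq\max(0,k\rho)$ such that
\[
\Hy^{jw}\leq Q^{\oplus jk}\oplus\Hy^m\qquad\text{for all }j\geq1 .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho\geq0$. Preorder the Grothendieck group of even Hermitian matrices by declaring $[P']-[P]\geq0$ whenever $P\leq P'$. By \eqref{eq:order}, $[\Hy]$ is an order unit. States exist, for example half the rank of the augmented matrix. The Hahn--Banach theorem for ordered groups \cite[Proposition 4.7]{Gd} says that the minimum of $\varphi(Q)$ over all states is attained and equals
\[
\sup\{w/k: w[\Hy]\leq k[Q]\}.
\]
Hence there are $w\geq k\rho$ and an even matrix $C$ with $\Hy^w\oplus C\leq Q^{\oplus k}\oplus C$. Iterating gives $\Hy^{jw}\oplus C\leq Q^{\oplus jk}\oplus C$, and $C\leq\Hy^m$ for some $m$.
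\end{proof}

For a complex Hermitian matrix, let $\ind^+$ and $\ind^-$ denote the numbers of positive and negative eigenvalues. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:comm}
Let $Q$ be an even Hermitian matrix over $R=\Z[t_1^{\pm1},t_2^{\pm1}]$, and let $w$ be an integer. Suppose that
\begin{enumerate}
\item[\textup{(i)}] $\ind^+Q\geq w$ and $\ind^-Q\geq w$ at every point of the torus $|t_1|=|t_2|=1$, and
\item[\textup{(ii)}] $Q$ has rank at least $2w$ under every homomorphism from $R$ to a field.
\end{enumerate}
Then $\varphi(Q)\geq w-2$ for every state $\varphi$ over $R$.
\end{proposition}

\subsection{Markings}

Let
\[
H=\langle x,y,c\mid yxy^{-1}=xc,\ c\text{ central}\rangle
\]
be the Heisenberg group, and put $\Lambda=\Z[H]$. Let $g$ be a generic link map of two spheres in a closed, simply connected 4-manifold $M$, with exterior $E$. A \emph{marking} of $g$ is a homomorphism $\pi_1(E)\to H$ that sends the meridians of $g_1$ into $x\langle c\rangle$ and those of $g_2$ into $y\langle c\rangle$.

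A marking is onto. Its existence implies that both components are nullhomologous, and its abelianization is given by linking numbers. So weights are defined for the double points of a marked link map. The two meridians at a double point of weight $n$ are conjugate by a loop that links the other component $\pm n$ times. Their images therefore have the form $\xi$ and $\xi c^{\pm n}$.

The following lemma is a special case of the known description of the Milnor group of a link map; see \cite{AMY}.

\begin{lemma}\label{lem:marking}
Every generic link map in $S^4$ has a marking.
\end{lemma}

\begin{proof}
By Alexander duality, $H_1(E)=\Z^2$, and $H_2(E)$ is generated by the Clifford tori of the double points. The obstruction to lifting $\pi_1(E)\to\Z^2$ to $H$ is the cup product of the two linking classes. On each Clifford torus one of these two classes vanishes, so the cup product is zero.
\end{proof}

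\subsection{Link maps from a circle action}\label{sec:circle}

Let the circle act on $S^4=\C^2\cup\infty$ by scalar multiplication. The quotient is $S^3=\R^3\cup\infty$, and rays from $0$ correspond to complex lines. The preimage of an embedded loop based at $0$, radial near $0$, is an immersed sphere with one double point. One of its two sheets there has the complex orientation, and the other has the opposite orientation. The same holds at $\infty$, where the ambient orientation is reversed.

Given an expression $P=\sum_{i=1}^k(s^{u_i}-s^{v_i})$, choose a loop $\lambda$ based at $\infty$ and loops $\lambda_1,\dots,\lambda_k$ based at $0$. Take them disjoint except at $0$, and such that $\lambda_i$ links $\lambda$ exactly $u_i-v_i$ times. Let $F_2$ be the preimage of $\lambda$. Tube the preimages of the $\lambda_i$ together to form a sphere $F_1$. Choose the tubes so that, in a lift of $F_1$ to the infinite cyclic cover of $S^4\setminus F_2$, the two sheets at $0$ coming from $\lambda_i$ lie at levels $u_i$ and $v_i$. Finally, move the $2k$ complex lines near $0$ into general position.

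This gives a smooth generic link map $F(P)$ with $\binom{2k}2+1$ double points. Two sheets at $0$ meet with sign equal to the product of their coefficients in $P$, and with weight equal to the distance between their levels. The double point of $F_2$ is positive and has weight $m=|\sum_i(u_i-v_i)|$. If we identify $s^n-1$ with $s^n+s^{-n}-2$, then
\begin{equation}\label{eq:FP}
\sigma(F(P))=\bigl(P(s)P(s^{-1}),\ s^m+s^{-m}-2\bigr).
\end{equation}
In terms of Kirk invariants, these are cables of the Fenn--Rolfsen link map like those in \cite{ST}.

Taking $P=s^n-s^0$, and a mirror image if necessary, we obtain for each $n\geq0$ and each sign $\eps$ a link map $L_n^\eps$ with two double points. Both have weight $n$. The one on the first component has sign $\eps$, and the one on the second has sign $-\eps$.

\begin{lemma}\label{lem:dilate}
For every $f$ there is a constant $C_f$ with the following property. For each $r\geq1$, the pair $(\sigma_2(f)(s^r),\sigma_1(f)(s^r))$ is the Kirk invariant of a generic link map with at most $C_f$ double points.
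\end{lemma}

\begin{proof}
Put $z=2-s-s^{-1}$. In the notation of \eqref{eq:FP}, the pairs satisfying \eqref{eq:kirk} are generated by $(z,-z)$ together with $(z^j,0)$ and $(0,z^j)$ for $j\geq2$. These are the invariants of the link maps $F((1-s)^j)$, possibly with the components interchanged. Replacing $P(s)$ by $P(s^r)$ multiplies every weight of $F(P)$ by $r$ and does not change the number of double points. Now take connected sums and mirror images.
\end{proof}

\subsection{Arithmetic of the bounds}\label{sec:arith}

For $k\geq1$ define
\[
u_k^+(n)=\begin{cases}\langle n\rangle_k-k&\text{if }k\nmid n,\\0&\text{if }k\mid n,\end{cases}
\qquad\qquad u_k^-(n)=k(k-1)-\langle n\rangle_k .
\]
Theorem \ref{thm:lower} is equivalent to the pair of inequalities
\begin{equation}\label{eq:ineq}
\sum_pu_\ell^{\eps(p)}(a\,n(p))\geq0,\qquad\sum_pu_\ell^{-\eps(p)}(a\,n(p))\geq0 .
\end{equation}
Note that $u_k^+(n)+u_k^-(n)\geq0$. The next lemma shows that composite moduli would give nothing new.

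\begin{lemma}\label{lem:composite}
If the prime $\ell$ divides $k$, then $u_k^\pm(n)\geq u_\ell^\pm(n)$ for all $n$.
\end{lemma}

\begin{proof}
We may assume that $k\geq2\ell$. Then
\[
u_k^-(n)\geq\tfrac34k^2-k\geq\ell(\ell-1)\geq u_\ell^-(n).
\]
Let $j$ and $j'$ be the distances from $n$ to $k\Z$ and $\ell\Z$, so that $j'\leq j\leq k/2$. If $j=1$, then $u_k^+(n)=u_\ell^+(n)=-1$. If $j\neq1$ and $j'\leq1$, then $u_k^+(n)\geq0\geq u_\ell^+(n)$. If $j'\geq2$, then
\[
u_k^+(n)\geq(j'-1)k-j'^2\geq(j'-1)\ell-j'^2=u_\ell^+(n).\qedhere
\]
\end{proof}

For $\ell\nmid n$ we have $\ell-1\leq\langle an\rangle_\ell\leq\ell(\ell-1)/2$. So the fraction in \eqref{eq:nu} is at most
\begin{equation}\label{eq:fraction}
\frac{N^+(f)}{\ell(\ell-1)}+\frac{N^-(f)}2 .
\end{equation}
If $f\neq0$, then $N^-(f)\geq1$ by \eqref{eq:kirk}. Thus only the primes with $\ell(\ell-1)<2N^+(f)$ matter. In particular, $\nu^\pm(f)$ is rational. Clearly $\nu^\pm(kf)=k\nu^\pm(f)$ for $k\geq1$.

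\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

By reflection, it suffices to prove the first inequality of \eqref{eq:ineq}. We prove it up to an error that depends only on $\ell$. Applying this to the connected sum of $k$ copies of $g$ and letting $k\to\infty$ then removes the error.

\subsection{The branched cover}

Let $G$ be the quotient of $H$ by the relations $x^\ell=y^\ell=c^\ell=1$. It has order $\ell^3$. A marking of $g$ gives a surjection from the group of the exterior to $G$.

Let $e_+$ and $e_-$ be the numbers of positive and negative double points whose weight is divisible by $\ell$. Let $\mathcal O$ be the set of the other double points, and put $o=\#\mathcal O$ and $\tau=\sum_{p\in\mathcal O}\eps(p)$.

At a double point not in $\mathcal O$, the two meridians have the same image in $G$. If the point is negative, replace the two sheets by an oriented annulus. If it is positive, replace a ball around it by a punctured $\C P^2$, in which the Hopf link bounds two disjoint disks of opposite homology classes. Both operations are compatible with the homomorphism to $G$.

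We obtain a nullhomologous immersed surface $\Sigma$ in $M=\#^{e_+}\C P^2$. It has two components, total genus $e_-$, double point set $\mathcal O$, and normal Euler number $-2\tau$. Let $X\to M$ be the associated $G$-cover, branched along $\Sigma$.

At $p\in\mathcal O$ the two meridians $\xi$ and $\xi c^{\pm n(p)}$ generate a subgroup $\Z_\ell^2$ of $G$. There the cover is modeled on $(z,w)\mapsto(z^\ell,w^\ell)$. So $X$ is a closed manifold, with $\ell$ points over each $p\in\mathcal O$.

Put $\zeta=e^{2\pi i/\ell}$. Let $V$ be the irreducible representation of $G$ of dimension $\ell$ on which $c$ acts by $\zeta^a$. Its character vanishes off the center $\langle c\rangle$. Each meridian fixes exactly a line in $V$, and the subgroups $\Z_\ell^2$ fix no nonzero vector. Let $b_V$ be the multiplicity of $V$ in $H_2(X;\C)$. Let $s_V$ be its multiplicity in the positive part of the intersection form minus its multiplicity in the negative part. Then $s_V\leq b_V$.

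\subsection{Rank and signature}

The multiplicity of $V$ in the equivariant Euler characteristic of $X$ is
\[
\ell\,\chi(M\setminus\Sigma)+\chi(\Sigma\setminus\mathcal O)=\ell(e_++2e_-+o-2)+(4-2e_--2o).
\]
The group $H_1(M\setminus\Sigma)$ is generated by two meridians. Since $G$ is an $\ell$-group, $\Z_\ell[G]$ has a filtration with $\ell^3$ trivial quotients. Hence $b_3(X)=b_1(X)\leq2\ell^3$. Therefore
\begin{equation}\label{eq:bV}
b_V\leq\ell e_++2(\ell-1)e_-+(\ell-2)o+C_\ell
\end{equation}
for a constant $C_\ell$.

We compute $s_V$ with the $G$-signature theorem \cite{Go}. For $\gamma\neq1$ it states that $\sign(\gamma,X)$ is a sum of local terms. An isolated fixed point with rotation angles $\theta_1,\theta_2$ contributes $-\cot(\theta_1/2)\cot(\theta_2/2)$. A fixed surface $F$ with rotation angle $\theta$ contributes $(F\cdot F)\csc^2(\theta/2)$.

The theorem applies in our locally flat setting. Indeed, the exterior of $\Sigma$ has zero Kirby--Siebenmann invariant, so it can be smoothed relative to its boundary after connected sum with copies of $S^2\times S^2$ \cite[Section 8.6]{FQ}. These summands do not change the $G$-signature.

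The preimage of $\Sigma$ has normal Euler number $-2\ell\tau$. Also $\sum_{j=1}^{\ell-1}\csc^2(\pi j/\ell)=(\ell^2-1)/3$. At each point over $\mathcal O$, the contributions of isolated fixed points cancel when summed over $G$. From $\sum_{\gamma\in G}\sign(\gamma,X)=\ell^3\sign(M)$ we obtain
\[
\sign(X)=\ell^3e_++\tfrac23\ell(\ell^2-1)\tau .
\]

A nontrivial central element fixes only the points over $\mathcal O$. At such a point the two meridians act by $(\zeta,1)$ and $(1,\zeta)$. So if $\bar n(p)$ is an inverse of $n(p)$ modulo $\ell$, then
\[
\sign(c^j,X)=\ell\sum_{p\in\mathcal O}\eps(p)\cot^2\frac{\pi j\,\bar n(p)}{\ell}\qquad(0<j<\ell).
\]
We use the classical identity
\[
\sum_{j=1}^{\ell-1}\zeta^{-jm}\cot^2\frac{\pi j}\ell=\frac{\ell^2+2}3-2\langle m\rangle_\ell\qquad(\ell\nmid m).
\]
It gives
\[
s_V=\frac1{\ell^2}\sum_{j=0}^{\ell-1}\zeta^{-aj}\sign(c^j,X)=\ell e_++\sum_{p\in\mathcal O}\eps(p)\Bigl(\ell-\frac2\ell\langle a\,n(p)\rangle_\ell\Bigr).
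\]
Subtracting this from \eqref{eq:bV}, we find
\[
0\leq b_V-s_V\leq\frac2\ell\sum_pu_\ell^{\eps(p)}(a\,n(p))+C_\ell ,
\]
where the sum is over all double points of $g$. This proves Theorem \ref{thm:lower}.\qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
By \eqref{eq:fraction}, $\nu^\pm(f)\leq\max(N^\pm(f),\|f\|/2)$. Adding the two bounds gives $\nu(f)\leq\frac32\|f\|$. In the example, the same bound gives $\nu^+(f)=m^2$. The fraction in \eqref{eq:nu} equals $\lceil m^2/2\rceil$ for $\ell=2$, and it is at most $m^2/6+1/2$ for odd $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:li}]
Reducing \eqref{eq:kirk} modulo $8$ shows that $\Omega(f)$ is an integer congruent modulo $2$ to $\sum_{n\equiv2\ (4)}(a_n+b_n)$. When $\sigma_2(f)=0$, this sum is Li's invariant by \cite[Theorem 1.1]{Lf}. For $\ell=2$ the inequalities \eqref{eq:ineq} read $2e_-\geq4\Omega(f)$ and $2e_+\geq-4\Omega(f)$.
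\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with an outline. In Section \ref{sec:return} we show that a marked link map in a connected sum of copies of $S^2\times S^2$ can be moved to $S^4$. The cost in new double points is small if the exterior contains nearly as many hyperbolic planes over $\Lambda$ as the ambient manifold does over $\Z$.

In Section \ref{sec:cables} we build such link maps with about $r^2\nu(f)$ double points, for large $r$. Their intersection forms contain block sums of matrices defined over the commutative subrings $\Z[x^{\pm1},c^{\pm1}]$ and $\Z[y^{\pm1},c^{\pm1}]$ of $\Lambda$.

In Section \ref{sec:count} we evaluate states on these matrices. After averaging over conjugates, the conditions needed to apply Proposition \ref{prop:comm} turn out to be exactly the inequalities \eqref{eq:ineq}. Section \ref{sec:end} combines these results.

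\subsection{Returning to the four-sphere}\label{sec:return}

A \emph{model} is a marked generic link map in a closed, simply connected, spin 4-manifold $M$ of signature zero. Its \emph{size} is $b_2(M)/2$. A model with exterior $E$ \emph{carries} a matrix $Q$ if $Q$ is the matrix of intersection numbers of a finite family of elements of $H_2(E;\Lambda)$. Such a matrix is even. If a model carries $Q$ and $P\leq Q$, then it carries $P$.

We use the hyperbolic embedding theorem \cite[Section 2.1]{PRT}, \cite{FQ}. It says that if an oriented 4-manifold $E$ has good fundamental group, and elements of $\pi_2(E)$ have intersection matrix $\Hy^w$, then $E$ is homeomorphic to $E'\#w(S^2\times S^2)$ for some $E'$. The group $H$ is nilpotent, hence good. So we have the following.

\begin{itemize}
\item[$(*)$] Suppose that the marking of a model is an isomorphism and that the model carries $\Hy^w$. Then its size can be reduced by $w$. The double points, their signs and weights, and the group of the exterior are unchanged.
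\end{itemize}

\begin{lemma}\label{lem:return}
There is a universal constant $C_0$ with the following property. Let $g$ be a model of size $b$ that carries $\Hy^w$ and has a double point of weight one on each component. Suppose that the group of its exterior is generated by $e$ elements. Then there is a generic link map in $S^4$ whose double points are those of $g$, with the same components, signs and weights, together with at most $C_0(b-w+e+2)$ double points of weight zero.
\end{lemma}

\begin{proof}
The group $H$ has a presentation with two generators and two relators. So the kernel of the marking is normally generated by $e+2$ elements. Surger circles in the exterior that represent them, using framings that keep $M$ spin. By general position the model still carries $\Hy^w$. Now apply $(*)$. We obtain a model of size $b'=b-w+e+2$ whose exterior $E$ has group $H$.

\emph{Lifting the remaining classes.} The map $H_2(E)\to H_2(M)$ is onto, because the components are nullhomologous. The Clifford tori of the two double points of weight one are nullhomologous in $M$. They map to the tori $\langle x,c\rangle$ and $\langle y,c\rangle$, which generate $H_2(H)$. By Hopf's exact sequence $\pi_2(E)\to H_2(E)\to H_2(H)$, every class of $H_2(M)$ is therefore represented by a sphere in $E$.

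Let $I\subset\Lambda$ be the augmentation ideal. It follows that the model carries a matrix
\[
G=G_0+\psi+\psi^*,\qquad G_0=\Hy^{b'},
\]
where $\psi$ has entries in $I$. Write $G_0=U+U^*$ with $U$ integral, and put $X=1-G_0\psi$. Then $X^*GX=G_0+\psi'+\psi'^*$, where
\[
\psi'=\psi^*U\psi-\psi^*G_0(\psi+\psi^*)+\psi^*G_0\psi G_0\psi .
\]
If $\psi$ has entries in $I^j$, then $\psi'$ has entries in $I^{2j}$. After four such steps we may assume that $\psi$ has entries in $I^9$.

\emph{The error term.} Put $z_x=2-x-x^{-1}$ and $z_y=2-y-y^{-1}$, and let $J$ be the two-sided ideal they generate. In $\Lambda/J$ the commuting elements $x-1$ and $xc-1$ have square zero, so $(c-1)^3\in J$. Also $I^3\subset J+(c-1)\Lambda$. Hence $I^9\subset J$.

The ring $\Lambda$ is Noetherian \cite{Ha}. So $J$ is generated as a left ideal by a fixed finite list $z_1\beta_1,\dots,z_m\beta_m$, with $z_j\in\{z_x,z_y\}$ and $\beta_j\in\Lambda$. Write $\psi=\sum_jX_jz_j\beta_j$ for matrices $X_j$. Then
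\[
G_0=G-\psi-\psi^*\leq G\oplus\bigoplus_{j=1}^m(z_j\Hy)^{\oplus2b'}\leq G\oplus\bigoplus_{j=1}^m\langle z_j,z_j,-z_j\rangle^{\oplus2b'} .
\]

\emph{Adding cusps.} Construct $L_1^\eps$ from a Hopf link of loops in $S^3$. The exterior of its first component $A$ has infinite cyclic group. This exterior contains the second component, whose intersection number with itself is $\eps(2-s-s^{-1})$.

Take the connected sum of $g_1$ with $(S^4,A)$. This adds one double point of weight zero, does not change $\pi_1(E)$, and adds the block $\langle\eps z_x\rangle$ to any carried matrix. The same operation on $g_2$ adds $\langle\eps z_y\rangle$. After $6mb'$ such operations the model carries $G_0=\Hy^{b'}$.

By $(*)$ we reach a model of size zero. Its ambient manifold is homeomorphic to $S^4$ by Freedman's theorem \cite{FQ}.
\end{proof}

\subsection{Cabled models}\label{sec:cables}

Since $d$ is subadditive, $\lim d(kf)/k$ exists and equals $\inf d(kf)/k$. It is at least $\nu(f)$ by Theorem \ref{thm:lower}. To prove the opposite inequality we may replace $f$ by a multiple. So we assume that $\nu^+(f)$ and $\nu^-(f)$ are integers.

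Let $\cD=\cD_1\cup\cD_2$ be the following list of pairs $p=(\eps,n)$. For each $n\geq1$, the list $\cD_1$ contains $|a_n|$ copies of $(\sign a_n,n)$, and $\cD_2$ contains $|b_n|$ copies of $(\sign b_n,n)$. In addition, $\cD_1$ contains $\nu^\pm(f)-N^\pm(f)$ copies of $(\pm1,0)$. Thus $\#\cD=\nu(f)$.

By the definition of $\nu^\pm$, the list $\cD$ satisfies the inequalities \eqref{eq:ineq}. By Lemma \ref{lem:composite},
\begin{equation}\label{eq:allk}
\sum_{(\eps,n)\in\cD}u_k^{\eps}(an)\geq0\quad\text{and}\quad\sum_{(\eps,n)\in\cD}u_k^{-\eps}(an)\geq0
\end{equation}
for all $k\geq1$ and all $a$ prime to $k$. From now on, $r\geq3$ is an odd integer, and the constants in $O(\cdot)$ depend only on $\cD$.

Let $p=(\eps,n)\in\cD_1$. The first component $A$ of $L_n^\eps$ has normal Euler number $-2\eps$. Choose a small ball around a regular point of $A$, and outside it replace $A$ by $r$ parallel copies. These meet the boundary of the ball in a torus link $T(r,2r)$ with pairwise linking numbers $-2\eps$. In a collar, attach $r-1$ bands to obtain the torus knot $K_p=T(r,2r+1)$ of the same handedness. It lies in the boundary of a smaller ball $B_p$. Cap it off by a generic immersed disk in $B_p$.

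The result is a link map in $S^4$. Its first component has $r^2$ double points of sign $\eps$ and weight $n$, together with double points of weight zero in $B_p$. Its second component has one double point, of sign $-\eps$ and weight $rn$. For $p\in\cD_2$, do the same with the components interchanged.

Let $g'_r$ be the connected sum of all these link maps with $L_1^+$ and $L_1^-$. Then
\begin{equation}\label{eq:sigmagr}
\sigma(g'_r)=r^2\sigma(f)-\bigl(\sigma_2(f)(s^r),\ \sigma_1(f)(s^r)\bigr).
\end{equation}

The knot $K_p$ has Arf invariant zero, since $(r^2-1)((2r+1)^2-1)/24$ is even. It therefore bounds a nullhomologous locally flat disk in $B^4\#b_p(S^2\times S^2)$ for some $b_p$; see \cite{CN}. After further surgeries on circles, which increase $b_p$, the exterior $W_p$ of the disk has group $\Z$. Put
\[
b^{(i)}=\sum_{p\in\cD_i}b_p,\qquad b=b^{(1)}+b^{(2)}.
\]

For $N\geq1$, take the connected sum of $N$ copies of $g'_r$ and mark it by Lemma \ref{lem:marking}. In each copy of each $B_p$, replace the ball and its immersed disk by the stabilized ball and its embedded disk. The group of $K_p$ is generated by meridians of a single component, so its image in $H$ is abelian. Hence the marking extends over $W_p$. We obtain a model $g_{r,N}$ of size $Nb$, with $Nr^2\nu(f)+O(N)$ double points. Kirk's formula for these double points gives $N\sigma(g'_r)$.

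\begin{lemma}\label{lem:gens}
The group of the exterior of $g_{r,N}$ is generated by $O(Nr)$ elements.
\end{lemma}

\begin{proof}
Numbers of generators add under connected sum, so it suffices to treat one cable. Let $\Delta$ be a disk with $r$ holes. The exterior of the cable is a union of four pieces:
\begin{itemize}
\item the exterior of $L_n^\eps$, which is independent of $r$;
\item a copy of $\Delta\times\Delta$ around the double point of $A$;
\item the product of $\Delta$ with a sphere with three holes;
\item the exterior of the bands, together with $W_p$.
\end{itemize}
The group of the last piece is generated by that of $T(r,2r)$, hence by $r$ elements. The intersections of the pieces have a bounded number of components. Now apply van Kampen's theorem.
\end{proof}

We next describe matrices carried by $g_{r,N}$. Put $R_1=\Z[x^{\pm1},c^{\pm1}]$ and $R_2=\Z[y^{\pm1},c^{\pm1}]$. We evaluate a matrix over $R_i$ at $(\alpha,\theta)\in(\R/\Z)^2$ by sending $x$ or $y$ to $e^{2\pi i\alpha}$ and $c$ to $e^{2\pi i\theta}$.

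Write $\{t\}$ for the fractional part, and put $q(t)=\{t\}(1-\{t\})$. For $p=(\eps,n)$, take $\alpha\in[0,1)$ and put $\beta=\{\alpha+n\theta\}$. Define functions $\kappa_p^+$ and $\kappa_p^-$ of $(\alpha,\theta)$ by
\[
\bigl(\kappa_p^{-\eps},\kappa_p^{\eps}\bigr)=
\begin{cases}
\bigl((\alpha-\beta)^2,\ 1-(\alpha-\beta)^2\bigr)&\text{if }\alpha\beta\neq0,\\
\bigl(-q(n\theta),\ q(n\theta)\bigr)&\text{if }\alpha\beta=0 .
\end{cases}
\]

\begin{proposition}\label{prop:pieces}
There are even Hermitian matrices $Q_p$ over $R_i$, for $p\in\cD_i$, such that $g_{r,N}$ carries $(\bigoplus_{p\in\cD}Q_p)^{\oplus N}$ for all $N$. The matrix $Q_p$ has rank at least $2b_p-r$ over every field, and at every point $(\alpha,\theta)$,
\begin{equation}\label{eq:ind}
\ind^\pm Q_p=b_p+r^2\Bigl(\kappa_p^\pm\pm\eps\bigl(q(\alpha)-q(\alpha+n\theta)\bigr)\Bigr)+O(r).
\end{equation}
\end{proposition}

\begin{proof}
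We treat $p\in\cD_1$. We take $Q_p=A_p\oplus\Gamma_p$, where $A_p$ comes from $W_p$ and $\Gamma_p$ from the piece $\Delta\times\Delta$. All these pieces are disjoint, so the model carries the block sum.

Choose a whisker for $W_p$ so that its meridian maps to $x$. The module $H_2(W_p;\Z[x^{\pm1}])$ is free of rank $2b_p$, and its intersection matrix $A_p$ presents the Alexander module of $K_p$ \cite[Theorem 2.6]{BF}. Since $K_p$ is the closure of an $r$-braid, $A_p$ has corank at most $r$ over every field.

Away from the roots of the Alexander polynomial, the signature of $A_p$ is the Levine--Tristram signature of $K_p$ \cite[Section 3]{CN}. At a root it differs from the nearby values by at most the corank. For a positive torus knot $T(u,v)$, the lattice point formula \cite{Lit} gives the signature $-2uv\,q(\alpha)+O(u+v)$. The knot $K_p$ is positive when $\eps=-1$ and negative when $\eps=+1$. Hence
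\begin{equation}\label{eq:indA}
\ind^\pm A_p=b_p\pm2\eps r^2q(\alpha)+O(r).
\end{equation}

Now consider $\Delta\times\Delta$. The meridians of the $r$ parallel copies of one sheet are conjugate by loops that do not link the second component. So they have the same image in $H$. With a suitable whisker and ordering of the factors, the meridians of the two sheets map to $x$ and $xc^n$.

Give $\Delta$ the coefficient system $\Z[t^{\pm1}]$ in which every hole has holonomy $t$. The $r-1$ figure-eight curves around adjacent holes define twisted homology classes. Their intersection matrix $S(t)$ is skew-Hermitian and tridiagonal. Its diagonal entries all equal $\pm(t-t^{-1})$, with one sign, and the adjacent entries are unit multiples of $1-t$.

Thus $S(1)=0$. For $t=e^{2\pi i\alpha}$ with $0<\alpha<1$, the eigenvalues of $iS(t)$ are, up to one overall sign,
\[
4\sin(\pi\alpha)\bigl(\cos(\pi\alpha)+\cos(\pi j/r)\bigr),\qquad1\leq j<r .
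\]
So $iS(t)$ has corank at most one, and its signature is $r(1-2\alpha)+O(1)$ up to that sign.

The products of the figure-eight curves have intersection matrix
\[
\Gamma_p=-\eps\,S(x^\eps)\otimes S((xc^n)^\eps).
\]
This vanishes when $\alpha\beta=0$. Otherwise
\begin{equation}\label{eq:indG}
\ind^\pm\Gamma_p=\tfrac12r^2\bigl(1\pm\eps(1-2\alpha)(1-2\beta)\bigr)+O(r).
\end{equation}
If $\alpha\beta\neq0$, add \eqref{eq:indA} and \eqref{eq:indG} and use
\[
(1-2\alpha)(1-2\beta)=1-2(\alpha-\beta)^2-2q(\alpha)-2q(\beta).
\]
If $\alpha\beta=0$, use \eqref{eq:indA} and $q(\alpha)+q(\beta)=q(n\theta)$. In both cases we obtain \eqref{eq:ind}.
\end{proof}

\subsection{Counting hyperbolic planes}\label{sec:count}

Put $Q^{(i)}=\bigoplus_{p\in\cD_i}Q_p$ and $Q=Q^{(1)}\oplus Q^{(2)}$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:count}
Every state $\varphi$ over $\Lambda$ satisfies $\varphi(Q)\geq b-O(r)$.
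\end{proposition}

We first compute averages of $\kappa_p^\pm$. This is where the functions $u_k^\pm$ reappear.

\begin{lemma}\label{lem:orbit}
Let $p=(\eps,n)$, and let $\theta=a/k$ in lowest terms. For every $\alpha$,
\[
\frac1k\sum_{j=0}^{k-1}\kappa_p^{\mp}(\alpha+j\theta,\theta)\geq\frac{u_k^{\pm\eps}(an)}{k^2}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\{n\theta\}$. Along the orbit, $\beta-\alpha$ equals $\gamma$ at $k(1-\gamma)$ points and $\gamma-1$ at $k\gamma$ points. So the sum of $(\alpha-\beta)^2$ is $kq(\gamma)$. If the orbit misses $0$, then $\alpha\beta$ never vanishes, and the sums of $\kappa_p^{-\eps}$ and $\kappa_p^\eps$ are $kq(\gamma)$ and $k-kq(\gamma)$.

Suppose that the orbit contains $0$. If $\gamma\neq0$, there are two points with $\alpha\beta=0$, and at these points $(\alpha-\beta)^2$ equals $\gamma^2$ and $(1-\gamma)^2$. Since $\gamma^2+(1-\gamma)^2+2q(\gamma)=1$, each of the two sums drops by $1$. If $\gamma=0$, there is one such point. Then the first sum is unchanged and the second drops by $1$. The lemma follows, because $k^2q(\gamma)=\langle an\rangle_k$.
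\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
\emph{Step 1: averaging.} Put $L=r!$, and define
\[
P_1=\bigoplus_{j=0}^{L-1}y^jQ^{(1)}y^{-j},\qquad P_2=\bigoplus_{j=0}^{L-1}x^{-j}Q^{(2)}x^{j}.
\]
Each summand is congruent over $\Lambda$ to $Q^{(i)}$, so $\varphi(P_i)=L\varphi(Q^{(i)})$. On the other hand, $P_i$ is a matrix over $R_i$. Its value at $(\alpha,\theta)$ is the block sum of the matrices $Q^{(i)}(\alpha+j\theta,\theta)$.

If $\theta=a/k$ in lowest terms with $k\leq r$, put
\[
m_i^\mp(\theta)=k^{-2}\sum_{(\eps,n)\in\cD_i}u_k^{\pm\eps}(an).
\]
For all other $\theta$, put $m_i^\pm(\theta)=0$. We claim that
\begin{equation}\label{eq:avg}
\ind^\pm P_i(\alpha,\theta)\geq Lb^{(i)}+Lr^2m_i^\pm(\theta)-E
\end{equation}
for all $\alpha$ and $\theta$, with a constant $E=O(Lr)$.

To see this, sum \eqref{eq:ind} over $j$. The terms $q(\alpha)-q(\alpha+n\theta)$ telescope, and they contribute $O(r^2)$. If $\theta$ has order $k\leq r$, then $k$ divides $L$, and Lemma \ref{lem:orbit} applies. Otherwise, for each $p$, the equation $\alpha\beta=0$ holds for at most $2(L/r+1)$ values of $j$. At these values $\kappa_p^\pm\geq-\frac14$, and at all others $\kappa_p^\pm\geq0$. This proves \eqref{eq:avg}.

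By \eqref{eq:allk} and the inequality $u_k^++u_k^-\geq0$, the four sums
\begin{equation}\label{eq:four}
m_1^++m_2^+,\qquad m_1^-+m_2^-,\qquad m_1^++m_1^-,\qquad m_2^++m_2^-
\end{equation}
are nonnegative at every $\theta$.

\emph{Step 2: balancing the two components.} The matrices $P_1$ and $P_2$ are defined over different commutative rings. We transfer signature between them by means of a matrix over the common subring $\Z[c^{\pm1}]$. Define
\[
I_i^\pm(\theta)=\min_\alpha\ \ind^\pm P_i(\alpha,\theta)-Lb^{(i)}+E .
\]
These functions are lower semicontinuous. They are even in $\theta$, because the $P_i$ have real coefficients. By \eqref{eq:avg} and \eqref{eq:four},
\[
\max(-I_1^+,-I_2^-)\leq\min(I_1^-,I_2^+).
\]
The left side is upper semicontinuous and the right side is lower semicontinuous. By Hahn's insertion theorem, there is a continuous function $\tau(\theta)$ between them. Averaging $\tau(\theta)$ with $\tau(-\theta)$, we may take it to be even.

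Choose a Hermitian Laurent polynomial $g(c)$ with rational coefficients such that $|g-\tau|\leq1$ on the circle. Choose an integer $m>\max|\tau|+3$, and an integer $D\geq4$ such that $D$ and all coefficients of $Dg$ are even integers. Let $C$ be the tridiagonal matrix of size $2m$ with diagonal entries $D(g-j)$, for $-m<j\leq m$, and adjacent entries $1$.

The matrix $C$ is even, and it has corank at most one over every field. The indices $j\leq\tau(\theta)-2$ span a positive definite subspace, by diagonal dominance. Likewise the indices $j\geq\tau(\theta)+2$ span a negative definite subspace. Hence
\[
\ind^\pm C(\theta)\geq m\pm\tau(\theta)-3 .
\]
By the choice of $\tau$, at every point of the torus we have
\begin{align*}
\ind^\pm(P_1\oplus C)&\geq Lb^{(1)}+m-E-3,\\
\ind^\pm(P_2\oplus-C)&\geq Lb^{(2)}+m-E-3 .
\end{align*}
By Proposition \ref{prop:pieces}, over every field the ranks of these two matrices are at least $2Lb^{(i)}+2m-O(Lr)$, for $i=1$ and $i=2$ respectively.

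\emph{Step 3: evaluating the state.} The state $\varphi$ restricts to states over $R_1$ and $R_2$. Proposition \ref{prop:comm} gives
\begin{align*}
L\varphi(Q^{(1)})+\varphi(C)&\geq Lb^{(1)}+m-O(Lr),\\
L\varphi(Q^{(2)})+\varphi(-C)&\geq Lb^{(2)}+m-O(Lr).
\end{align*}
By \eqref{eq:pm} and \eqref{eq:order}, $\varphi(C)+\varphi(-C)=\varphi(h(C))\leq2m$. Add the two inequalities and divide by $L$.
\end{proof}

\subsection{Completing the proof}\label{sec:end}

Fix $r$. By Proposition \ref{prop:count} and Lemma \ref{lem:duality}, there are integers $k$, $m$ and $w\geq k(b-O(r))$ such that $\Hy^{jw}\leq Q^{\oplus jk}\oplus\Hy^m$ for all $j$. Choose $j$ so that $N=jk\geq m$.

Take the connected sum of the ambient manifold of $g_{r,N}$ with $m$ copies of $S^2\times S^2$. The resulting model has size $Nb+m$, and it carries $\Hy^{jw}$. It has a double point of weight one on each component, coming from $L_1^+$. Moreover $Nb+m-jw\leq O(Nr)$.

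By Lemmas \ref{lem:return} and \ref{lem:gens}, there is a generic link map in $S^4$ with Kirk invariant $N\sigma(g'_r)$ and at most $Nr^2\nu(f)+O(Nr)$ double points. Add $N$ copies of the link map of Lemma \ref{lem:dilate}. By \eqref{eq:sigmagr}, the result has Kirk invariant $Nr^2\sigma(f)$. By the theorem of Schneiderman and Teichner, it is link homotopic to $Nr^2f$. Therefore
\[
\frac{d(Nr^2f)}{Nr^2}\leq\nu(f)+O(1/r).
\]
Letting $r\to\infty$ proves the first statement of Theorem \ref{thm:main}.

For the second statement, let $\Gamma$ be the group of classes whose Kirk polynomials have degree at most the given bound. It is free abelian of finite rank. The function $d$ is subadditive and invariant under $f\mapsto-f$. By the first statement, so is $\nu$. Hence $\nu\leq d\leq C\|\cdot\|$ on $\Gamma$ for some constant $C$.

Given $\delta>0$, choose finitely many nonzero $g\in\Gamma$ such that the vectors $g/\|g\|$ are $\delta$-dense in the unit sphere of $\Gamma\otimes\R$. After replacing each $g$ by a multiple, we have $d(g)\leq(1+\delta)\nu(g)$. Every $f\in\Gamma$ can be written as $kg+f'$, with $g$ in this set, $k\geq0$ and $\|f'\|\leq\delta\|f\|+\|g\|$. Then
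\[
d(f)\leq(1+\delta)\nu(kg)+d(f')\leq(1+\delta)\bigl(\nu(f)+\nu(f')\bigr)+d(f').
\]
Thus the upper limit of $(d(f)-\nu(f))/\|f\|$, as $\|f\|\to\infty$, is at most a constant times $\delta$. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix
\section{Appendix: Proof of Proposition \ref{prop:comm}}\label{app}

Fix a state $\varphi$ over $R$, and let $T$ be the unit torus. The letter $A$ will denote an even Hermitian matrix, and $uA$ a scalar multiple of it. Let $\cU$ be the set of Hermitian elements of $R$ that are strictly positive on $T$. Put
\[
S(A)=\varphi(A)-\varphi(-A).
\]
We shall split $\varphi$ into a part controlled by hypothesis (i) and a part controlled by hypothesis (ii).

\begin{lemma}\label{lem:positive}
If $u\in\cU$, then $S(uA)=S(A)$ for all $A$.
\end{lemma}

\begin{proof}
First let $u=1+s$, where $s=\sum_j\bar a_ja_j$ is a sum of Hermitian squares in $R$. There is a square matrix $P$, of some size $k$, with $P^*P=PP^*=s\cdot1$. Indeed, if $P$ has this property for $s$, then
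\[
\begin{pmatrix}P&a\\-\bar a&P^*\end{pmatrix}
\]
has it for $s+\bar aa$. Since $R$ is commutative, $(sA)^{\oplus k}\leq A^{\oplus k}$. Hence $\varphi(sA)\leq\varphi(A)$. It follows that the sequence $S(s^jA)$ converges as $j\to\infty$, for every $A$.

The vectors $(1,1)$ and $(s,u)$ form an orthogonal basis for $\langle u,-s\rangle$. They show that $\langle u,-s\rangle\cong\langle1,-us\rangle$. Tensoring with $A$ and with $-A$, we obtain
\[
S(uA)-S(sA)=S(A)-S(usA).
\]
So the function $D(A)=S(uA)-S(A)$ satisfies $D(sA)=-D(A)$. The sequence $D(s^jA)=(-1)^jD(A)$ converges, and therefore $D(A)=0$. In particular, the lemma holds when $u$ is a positive integer.

For general $u$ it now suffices to find a positive integer $M$ with $Mu=1+s$, where $s$ is a sum of Hermitian squares. This is a standard fact, whose proof we recall. Choose a rational $\delta>0$ with $u>2\delta$ on $T$. The smooth function $\sqrt{u-2\delta}$ has an absolutely convergent Fourier series with real coefficients. So there is a rational Laurent polynomial $a$ such that the coefficients of $e=u-2\delta-\bar aa$ have absolute sum less than $\delta$.

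Then $\delta+e$ is a nonnegative rational combination of $1$ and of the Hermitian squares
\[
2\pm(\gamma+\gamma^{-1})=\overline{(1\pm\gamma)}(1\pm\gamma),
\]
where $\gamma$ is a monomial. Clearing denominators in $u=\delta+\bar aa+(\delta+e)$ finishes the proof.
\end{proof}

By \eqref{eq:pm}, $2\varphi(A)=\varphi(h(A))+S(A)$. So \eqref{eq:order} and Lemma \ref{lem:positive} give $\varphi(uA)\leq\varphi(A)$ for $u\in\cU$. Define
\[
\varphi_T(A)=\inf_{u\in\cU}\varphi(uA),\qquad\varphi'=\varphi-\varphi_T,\qquad\mu=\varphi_T(\Hy)\in[0,1].
\]
Since $\cU$ is closed under products, $\varphi_T$ is additive and monotone, and $\varphi_T(uA)=\varphi_T(A)$ for $u\in\cU$. The function $\varphi'$ is additive and nonnegative.

By Lemma \ref{lem:positive}, $\varphi_T(A)-\varphi_T(-A)=S(A)$, so $\varphi'(A)=\varphi'(-A)$. Applying \eqref{eq:pm} to both $\varphi$ and $\varphi_T$, we find
\begin{equation}\label{eq:half}
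\varphi'(A)=\tfrac12\varphi'(h(A)).
\end{equation}
The proposition is trivial for $w\leq2$, so assume that $w>2$.

\begin{lemma}\label{lem:real}
Under hypothesis \textup{(i)}, $\varphi_T(Q)\geq(w-1)\mu$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function that vanishes on $(-\infty,0]$ and is positive elsewhere. The matrices $F_\pm(t)=\chi(\pm Q(t))$ depend smoothly on $t\in T$ and have rank at least $w$. Near any point of $T$, some $w$ rows of $F_\pm$ are linearly independent. The complex $w\times(w-1)$ matrices of nonmaximal rank have real codimension $4>\dim T$. By transversality, there is a constant matrix $X$ with $w-1$ columns such that $F_+(t)X$ and $F_-(t)X$ are injective for all $t$.

Put $Y=(F_+X\ \ F_-X)$. The upper left block of $Y^*QY$ is positive definite on $T$, and the lower right block is negative definite. These conditions are open. After approximating and clearing denominators, we may therefore assume that $Y=Y_1+iY_2$ with $Y_1$ and $Y_2$ over $R$. Put
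\[
\widetilde Y=\begin{pmatrix}Y_1&-Y_2\\Y_2&Y_1\end{pmatrix},\qquad Z=\widetilde Y^*(Q\oplus Q)\widetilde Y .
\]
At $t\in T$, the matrix $Z$ is unitarily equivalent to the block sum of $(Y^*QY)(t)$ and the complex conjugate of $(Y^*QY)(\bar t\,)$. This equivalence respects the division of the columns into those coming from $F_+$ and those coming from $F_-$. After reordering, $Z$ thus has a positive definite upper left block and a negative definite lower right block, each of size $2w-2$.

Let $\Delta_0=1,\Delta_1,\Delta_2,\dots$ be the leading principal minors of $Z$. Jacobi's diagonalization by cofactors gives $\diag(\Delta_{j-1}\Delta_j)\leq Z$ over $R$. The first $2w-2$ diagonal entries lie in $\cU$, and the last $2w-2$ lie in $-\cU$. All of them are even.

For even $u\in\cU$ we have $\varphi_T(\langle\pm u\rangle)=\varphi_T(\langle\pm2u\rangle)=\varphi_T(\langle\pm2\rangle)$. Moreover,
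\[
\varphi_T(\langle2\rangle)+\varphi_T(\langle-2\rangle)=\varphi_T(h(2))=\mu .
\]
Therefore $2\varphi_T(Q)\geq(2w-2)\mu$.
\end{proof}

\begin{lemma}\label{lem:rank}
Under hypothesis \textup{(ii)}, $\varphi'(Q)\geq(w-\frac32)(1-\mu)$.
\end{lemma}

\begin{proof}
The ring $R$ is Noetherian of dimension $3$. Suppose that a matrix $B$ over $R$ has rank at least $4$ over every residue field. The basic element theorem of Eisenbud and Evans \cite[Theorem A]{EE} says that its column span then contains a unimodular vector. So there are a row $u$ and a column $v$ with $uBv=1$.

Put $B'=B-BvuB$. Then
\[
B=(Bv\ \ 1)\,(1\oplus B')\binom{uB}{1},\qquad1\oplus B'=\binom{u}{1-Bvu}\,B\,(v\ \ \ 1-vuB).
\]
Hence the rank of $B'$ is one less than that of $B$ over every field. By \eqref{eq:order}, each of $h(B)$ and $\Hy\oplus h(B')$ is $\leq$ the other. So they have the same value under $\varphi$, and also under $\varphi_T$. This gives
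\[
\varphi'(h(B))=(1-\mu)+\varphi'(h(B')).
\]
Starting from $B=Q$, we can repeat this $2w-3$ times. Since $\varphi'\geq0$, we obtain $\varphi'(h(Q))\geq(2w-3)(1-\mu)$. Now apply \eqref{eq:half}.
\end{proof}

Adding the last two lemmas gives $\varphi(Q)\geq w-\frac32$, which proves Proposition \ref{prop:comm}.\qed

\end{document}
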